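\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
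\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the low temperature limit for\\ Gaussian approximations of transition paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transition paths of overdamped Langevin dynamics can be approximated, in the sense of Kullback-Leibler divergence, by a mean path plus an Ornstein-Uhlenbeck bridge. Lu, Stuart and Weber identified the $\Gamma$-limit of this variational problem at low temperature. We give a short and self-contained proof of their theorem. The covariance of the bridge solves a first order matrix equation, whose source term differs from a constant by a small amount in $L^1$. Testing this equation twice replaces the asymptotic analysis of Green's tensors in the original proof. The argument needs fewer hypotheses on the potential, and it extends the range of the regularization exponent from $(0,\frac12)$ to $(0,2)$.
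\end{abstract}

\noindent\textbf{Key words.} Transition path, Kullback-Leibler approximation, Lyapunov equation, $\Gamma$-convergence.

\smallskip
\noindent\textbf{AMS subject classifications.} 28C20, 49J45, 60G15.

\section{Introduction}

A molecular system at low temperature stays near one stable configuration for a long time and then passes quickly to another. A standard model for such a passage is the conditioned diffusion
\begin{equation}\label{eq:sde}
dx(t)=-\eps^{-1}\nabla V(x(t))\,dt+\sqrt2\,dW(t),\qquad x(0)=x_-,\quad x(1)=x_+ .
\end{equation}
Here $x_\pm$ are critical points of a potential $V:\R^d\to\R$, $W$ is a Brownian motion in $\R^d$, and $\eps$ is the temperature. The interval $[0,1]$ corresponds to a physical time $\eps^{-1}$.

Two classical theories summarize the law of \eqref{eq:sde} by a single path: one minimizes either the Freidlin-Wentzell action \cite{FW} or the Onsager-Machlup functional \cite{DB}. The low temperature limit of the latter was computed in \cite{PST}. Neither minimizer describes the fluctuations around the path. For this reason Lu, Stuart and Weber \cite{LSW}, building on \cite{PSSW}, looked for the Gaussian measure closest to the law of \eqref{eq:sde} in Kullback-Leibler divergence. Their Gaussians have a mean $m$, and fluctuations given by an Ornstein-Uhlenbeck bridge with drift matrix $-\eps^{-1}\bA(t)$. Their main result \cite[Theorem 4.6]{LSW} says that the rescaled and regularized divergence $F_\eps(m,\bA)$ $\Gamma$-converges to a transition cost for $m$ plus a penalty on the difference between $\bA$ and $D^2V(m)$.

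The proof in \cite{LSW}, which is the only one we know of, expresses the covariance of the bridge through the Green's tensor of a matrix Schr\"odinger operator. This tensor is compared with a frozen coefficient version by energy and interpolation estimates. The comparison requires an a priori bound on $\bA$, which in turn comes from a bound on the partition function of \eqref{eq:sde}.

The purpose of this paper is to prove the theorem without these tools. Let $\eps\bQ(t)$ be the covariance of the bridge at time $t$. The starting point is that
\begin{equation}\label{eq:key}
\eps\bQ'+\bA\bQ+\bQ\bA=2\bI_d-\bS,\qquad \bQ(0)=\bQ(1)=0,\qquad \int_0^1|\bS|\,dt\le C\eps ,
\end{equation}
where $C$ depends on $\bA$ only through its lower bound. The term $\bS$ carries the whole effect of the conditioning, and it is small because of an exact trace identity. Testing \eqref{eq:key} against $\bQ-\bA^{-1}$ shows that $\bQ$ is close to $\bA^{-1}$. Testing it against $\bA$ evaluates the entropy of the bridge. Both errors are linear in $\eps\|\bA\|_{\bH^1}$, so the regularization absorbs them and no a priori bound on $\bA$ is needed.

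Several ingredients are borrowed. From \cite{LSW} we keep the overall plan: split the functional in two, bound the mean uniformly, expand around it, and use convexity in $\bA$. The Lyapunov equation for a linear diffusion and the formula for the covariance of its bridge are classical; see Chen and Georgiou \cite{CG} and Barczy and Kern \cite{BK}. In \cite{CG} the bridge covariance is also shown to solve a Lyapunov equation whose drift is singular at the final time. In \eqref{eq:key} we leave the drift unchanged and move the conditioning into the source. For Kullback-Leibler approximation of diffusions, covariance equations were used by Archambeau et al.\ \cite{ACOS} and by Sanz-Alonso and Stuart \cite{SS}; like the latter, we Taylor expand the drift itself. The transition cost is handled by the usual Modica-Mortola argument \cite{MM,FT,Br}, which we include in full.

Section \ref{sec:setup} lists the assumptions and notation, and Section \ref{sec:kl} defines the functional. The theorem is stated in Section \ref{sec:limit}, discussed in Section \ref{sec:conclusion} and proved in Section \ref{sec:proofs}. Appendix \ref{app:mm} contains the Modica-Mortola argument. Appendix \ref{app:growth} checks that the growth condition of \cite{LSW} implies ours.

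\section{Set-up and Notation}\label{sec:setup}

\subsection{Set-up}

Let $\EE=\{x\in\R^d:\nabla V(x)=0\}$, fix $x_\pm\in\EE$, and put
\[
\Psi_\eps=\tfrac12|\nabla V|^2-\eps\Delta V .
\]
The following conditions are in force throughout.

\begin{assumptions}\label{assump}\leavevmode
\begin{itemize}
\item[(H-1)] $V\in C^3(\R^d)$ and $\EE$ is finite.
\item[(H-2)] For some $R,c_0>0$, we have $|\nabla V(x)|\ge c_0$ and $2\Delta V(x)\le|\nabla V(x)|^2$ whenever $|x|>R$.
\item[(H-3)] For some $C_1,C_2>0$ and $\alpha\in[0,2)$, we have $|\nabla V(x)|+|\Delta V(x)|\le C_1e^{C_2|x|^\alpha}$ on $\R^d$.
\end{itemize}
\end{assumptions}

\begin{rem}\label{rem:assump}
These conditions follow from (A-1)--(A-6) in \cite[Assumptions 2.1]{LSW}. Indeed (H-1) is part of (A-1) and (A-2), and (H-2) is part of (A-3) and (A-5). Condition (H-3) comes from (A-4); see Appendix \ref{app:growth}. We do not need the critical points to be non-degenerate, and we do not need the monotonicity condition (A-6).
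\end{rem}

\subsection{Notation}

Matrices are in boldface, $\bX:\bY=\Tr(\bX\bY^T)$, and $|\cdot|$ is the Euclidean or Frobenius norm. We write $\|\cdot\|_p$ for the norm of $\bL^p=\bL^p(0,1)$, and $\bH^1=\bH^1(0,1)$. Integrals without limits are over $t\in(0,1)$.

Fix $a>0$. The sets $\bL^1_a$ and $\bH^1_a$ consist of the symmetric $d\times d$ matrix functions in $\bL^1$ and $\bH^1$ with $\bA\ge a\bI_d$ a.e. The set $\bH^1_\pm$ consists of the $\bH^1$ paths in $\R^d$ with $m(0)=x_-$ and $m(1)=x_+$. Let
\[
\HH_a=\bH^1_\pm\times\bH^1_a,\qquad \XX_a=\bL^1\times\bL^1_a .
\]
Convergence in $\XX_a$ means strong $\bL^1$ convergence of $m$ and weak $\bL^1$ convergence of $\bA$. For $\bA\in\bH^1_a$ we shall often use $a\le\|\bA\|_\infty\le C\|\bA\|_{\bH^1}$.

Positive constants $c,C$ depend only on $V$, $d$, $a$ and the exponent $\gamma$ introduced below; $C_K$ may also depend on $K$. ``For small $\eps$'' means for all $\eps$ below a threshold in $(0,\frac12]$. In Proposition \ref{prop:exp} and Lemmas \ref{lem:bridge} and \ref{lem:avg} this threshold depends only on $V$, $d$ and $a$.

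\section{Kullback-Leibler Minimization}\label{sec:kl}

Given $(m,\bA)\in\HH_a$, let $y$ solve
\begin{equation}\label{eq:ou}
dy=-\eps^{-1}\bA y\,dt+\sqrt2\,dW,\qquad y(0)=0,
\end{equation}
and let $z$ be the process $y$ conditioned on $y(1)=0$. The approximating Gaussian measure is the law of $m+z$. Let $\bM(t)$ be the fundamental matrix of the drift in \eqref{eq:ou} from time $t$ to time $1$, and $\bG$ its Gramian:
\begin{equation}\label{eq:M}
\eps\bM'=\bM\bA,\qquad \bM(1)=\bI_d,\qquad \bG=\int\bM\bM^T .
\end{equation}
For $\gamma>0$, the functional of \cite{LSW} is defined on $\HH_a$ by
\begin{equation}\label{eq:F}
F_\eps(m,\bA)=F^{(1)}_\eps(m,\bA)+F^{(2)}_\eps(\bA)+\eps^\gamma\|\bA\|_{\bH^1}^2,
\end{equation}
where
\begin{align}
F^{(1)}_\eps(m,\bA)&=\frac\eps4\int|m'|^2+\frac1{2\eps}\int\E\,\Psi_\eps(m+z),\label{eq:F1}\\
F^{(2)}_\eps(\bA)&=-\frac\eps4\int\E\big[z^T(\eps^{-2}\bA^2-\eps^{-1}\bA')z\big]+\frac12\int\Tr\bA+\frac\eps2\log\det\bG .\label{eq:F2}
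\end{align}
On $\XX_a\setminus\HH_a$ one sets $F_\eps=+\infty$. Up to a constant independent of $(m,\bA)$, the sum $F^{(1)}_\eps+F^{(2)}_\eps$ is $\eps$ times the Kullback-Leibler divergence of the law of $m+z$ from that of \eqref{eq:sde} \cite[Section 3]{LSW}. This explains the definition, but we shall not use it.

\section{Low Temperature Limit}\label{sec:limit}

\subsection{Preliminaries}

\begin{defn}
The functionals $F_\eps$ $\Gamma$-converge to $F$ on $\XX_a$ if the following two statements hold for each $u\in\XX_a$.
\begin{itemize}
\item[(i)] Whenever $u_\eps\to u$, we have $\liminf_{\eps\to0}F_\eps(u_\eps)\ge F(u)$.
\item[(ii)] For some $u_\eps\to u$, we have $\limsup_{\eps\to0}F_\eps(u_\eps)\le F(u)$.
\end{itemize}
\end{defn}

The limit has two parts. The first comes from the rescaled Freidlin-Wentzell functional
\[
E_\eps(m)=\frac14\int\Big(\eps|m'|^2+\frac1\eps|\nabla V(m)|^2\Big),\qquad m\in\bH^1_\pm .
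\]
For $p,q\in\R^d$ define the transition cost
\begin{equation}\label{eq:Phi}
\Phi(p,q)=\inf\Big\{\frac14\int_0^T\big(|u'|^2+|\nabla V(u)|^2\big):\ T>0,\ u\in\bH^1(0,T),\ u(0)=p,\ u(T)=q\Big\}.
\end{equation}
For $p,q\in\EE$ one may equally use paths on the whole line, as in \cite{LSW}; see Appendix \ref{app:mm}. Since $\EE$ is finite, $\BV(0,1;\EE)$ is the set of $\EE$-valued step functions, up to null sets. If such a function $m$ takes the successive values $p_1,\dots,p_n$, set
\[
E(m)=\sum_{i=0}^n\Phi(p_i,p_{i+1}),\qquad p_0=x_-,\quad p_{n+1}=x_+ .
\]
For all other $m\in\bL^1$ set $E(m)=+\infty$. The next statement is classical and is proved in Appendix \ref{app:mm}.

\begin{prop}\label{prop:mm}\leavevmode
\begin{itemize}
\item[(i)] If $m_\eps\in\bH^1_\pm$ and $m_\eps\to m$ in $\bL^1$, then $\liminf_{\eps\to0}E_\eps(m_\eps)\ge E(m)$.
\item[(ii)] If $E(m)<\infty$ and $\eta>0$, there are uniformly bounded $m_\eps\in\bH^1_\pm$ with $m_\eps\to m$ in $\bL^1$ and $\limsup_{\eps\to0}E_\eps(m_\eps)\le E(m)+\eta$.
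\end{itemize}
\end{prop}

The second part of the limit is
\begin{equation}\label{eq:J}
J(m,\bA)=\frac14\int(\bD-\bA)^2:\bA^{-1}=\frac14\int\big(\bD^2:\bA^{-1}-2\Tr\bD+\Tr\bA\big),\qquad \bD=D^2V(m).
\end{equation}
The first expression shows that $J\ge0$. The second shows that
\begin{equation}\label{eq:lip}
|J(m,\bA)-J(\widetilde m,\widetilde\bA)|\le C_K\big(\|m-\widetilde m\|_1+\|\bA-\widetilde\bA\|_1\big)
\end{equation}
for $\bA,\widetilde\bA\in\bL^1_a$ and $\|m\|_\infty,\|\widetilde m\|_\infty\le K$, because $|\bA^{-1}-\widetilde\bA^{-1}|\le a^{-2}|\bA-\widetilde\bA|$.

\subsection{Main Results}

All the information we need about $F_\eps$ is contained in two inequalities, valid for every $\bA\in\bH^1_a$.

\begin{prop}\label{prop:exp}
Let $\gamma\in(0,2)$. For small $\eps$ and all $(m,\bA)\in\HH_a$,
\begin{equation}\label{eq:coercive}
F_\eps(m,\bA)\ge c\|m\|_\infty-C .
\end{equation}
If moreover $\|m\|_\infty\le K$, then
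\begin{equation}\label{eq:exp}
\Big|F_\eps(m,\bA)-E_\eps(m)-J(m,\bA)-\eps^\gamma\|\bA\|_{\bH^1}^2\Big|\le C_K\Big(\sqrt\eps\,\big(1+E_\eps(m)\big)+\eps\|\bA\|_{\bH^1}\Big).
\end{equation}
\end{prop}

\begin{thm}\label{thm:main}
Let Assumptions \ref{assump} hold, and let $a>0$ and $\gamma\in(0,2)$. Then, as $\eps\to0$, the functionals $F_\eps$ $\Gamma$-converge on $\XX_a$ to
\[
F(m,\bA)=E(m)+\frac14\int_0^1\big(D^2V(m(t))-\bA(t)\big)^2:\bA^{-1}(t)\,dt .
\]
\end{thm}

By Remark \ref{rem:assump}, this contains \cite[Theorem 4.6]{LSW}, where $\gamma\in(0,\frac12)$.

\section{Conclusion}\label{sec:conclusion}

The functional $F_\eps$ sees the covariance of the bridge only at equal times. It is therefore enough to study a function of one variable, and the first order equation \eqref{eq:key} does this without any explicit solution. The equation also explains the range of $\gamma$. The covariance relaxes to $\eps\bA^{-1}$ on the time scale $\eps$. An oscillation of $\bA$ of order one on that scale costs $\eps^{\gamma-2}$ in \eqref{eq:F}, so it is excluded when $\gamma<2$. We make no claim for $\gamma\ge2$. As in \cite{LSW}, the lower bound $\bA\ge a\bI_d$ is essential to the proof.

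\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The Bridge and the Asymptotics of $F^{(2)}_\eps$}

\begin{lem}\label{lem:bridge}
Let $\bA\in\bH^1_a$ and $\bQ(t)=\eps^{-1}\E[z(t)z(t)^T]$. For small $\eps$,
\begin{gather}
\|\bQ\|_\infty\le\sqrt d/a,\qquad \|\bQ-\bA^{-1}\|_1\le C\eps\|\bA\|_{\bH^1},\label{eq:Q}\\
\Big|F^{(2)}_\eps(\bA)-\frac14\int\Tr\bA\Big|\le C\eps\big(|\log\eps|+\|\bA\|_{\bH^1}\big).\label{eq:F2est}
\end{gather}
\end{lem}

\begin{proof}
For an absolutely continuous symmetric matrix function $\bX$,
\begin{equation}\label{eq:diss}
\eps\bX'+\bA\bX+\bX\bA=\bY\qquad\Longrightarrow\qquad\eps|\bX|'+2a|\bX|\le|\bY|\quad\text{a.e.}
\end{equation}
Where $\bX\ne0$, this follows by taking the inner product with $\bX/|\bX|$, since $\Tr(\bX\bA\bX)\ge a|\bX|^2$. On the set where $\bX=0$ we have $|\bX|'=0$ a.e.

\emph{Step 1: the equation \eqref{eq:key}.} Put $\bP(t)=\eps^{-1}\E[y(t)y(t)^T]$. It\^o's formula applied to \eqref{eq:ou} gives
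\[
\eps\bP'+\bA\bP+\bP\bA=2\bI_d,\qquad\bP(0)=0,
\]
so $|\bP|\le\sqrt d/a$ by \eqref{eq:diss}. By \eqref{eq:M} we have $d(\bM y)=\sqrt2\,\bM\,dW$. Hence $\E[y(1)y(t)^T]=\eps\bM(t)\bP(t)$ and $\eps\bP(1)=2\bG>0$. The formula for a conditional Gaussian covariance now reads
\[
\bQ=\bP-\bP\bN\bP,\qquad\text{where}\quad\bN=\bM^T\bP(1)^{-1}\bM\ge0 .
\]
In particular $0\le\bQ\le\bP$, which gives the first bound in \eqref{eq:Q}. The total mass of $\bN$ does not depend on $\bA$:
\begin{equation}\label{eq:trace}
\int\Tr\bN=\Tr\big(\bP(1)^{-1}\bG\big)=\frac{\eps d}2 .
\end{equation}
Since $\eps\bN'=\bA\bN+\bN\bA$, the product rule yields
\[
\eps(\bP\bN\bP)'+\bA(\bP\bN\bP)+(\bP\bN\bP)\bA=2(\bN\bP+\bP\bN)=:\bS .
\]
Subtract this from the equation for $\bP$. As $|\bS|\le C\Tr\bN$, we obtain \eqref{eq:key} from \eqref{eq:trace}.

\emph{Step 2: the covariance.} By \eqref{eq:key}, the matrix $\bX=\bQ-\bA^{-1}$ satisfies the equation in \eqref{eq:diss} with $\bY=-\bS-\eps(\bA^{-1})'$. Integrating the inequality in \eqref{eq:diss} gives
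\[
2a\|\bQ-\bA^{-1}\|_1\le\eps|\bA(0)^{-1}|+\|\bS\|_1+\eps a^{-2}\|\bA'\|_1\le C\eps\|\bA\|_{\bH^1}.
\]

\emph{Step 3: the entropy.} Take the inner product of \eqref{eq:key} with $\bA$ and integrate by parts:
\[
2\int\bA^2:\bQ=2\int\Tr\bA+\eps\int\bA':\bQ-\int\bA:\bS .
\]
The first term of \eqref{eq:F2} equals $-\frac14\int(\bA^2-\eps\bA'):\bQ$. Therefore
\[
F^{(2)}_\eps(\bA)=\frac14\int\Tr\bA+\frac\eps8\int\bA':\bQ+\frac18\int\bA:\bS+\frac\eps2\log\det\bG .
\]
The two middle terms are at most $C\eps\|\bA\|_{\bH^1}$ in absolute value. For the last term let $b=\|\bA\|_\infty$. Gronwall's inequality and \eqref{eq:M} give $|\bM(t)^Tv|\ge e^{-b}|v|$ for $t\in[1-\eps,1]$ and $v\in\R^d$. Thus
\[
\eps e^{-2b}\bI_d\le\bG=\tfrac\eps2\bP(1)\le C\eps\bI_d ,
\]
and $|\log\det\bG|\le C(|\log\eps|+b)$. This proves \eqref{eq:F2est}.
\end{proof}

\subsection{Asymptotics of $F^{(1)}_\eps$}

\begin{lem}\label{lem:avg}
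Let $h\sim N(0,\eps\bQ)$ in $\R^d$ with $|\bQ|\le\sqrt d/a$, and put $U(x)=\frac1{2\eps}\E\,\Psi_\eps(x+h)$. For small $\eps$,
\begin{equation}\label{eq:Ulow}
U(x)\ge\frac c\eps\,\mathbf 1_{\{|x|>R+1\}}-C,\qquad x\in\R^d .
\end{equation}
If $|x|\le K$, then with $g=\nabla V(x)$ and $\bD=D^2V(x)$,
\begin{equation}\label{eq:Uexp}
\Big|U(x)-\frac{|g|^2}{4\eps}-\frac14\bD^2:\bQ+\frac12\Tr\bD\Big|\le C_K\big(|g|+\sqrt\eps\big).
\end{equation}
\end{lem}

\begin{proof}
By (H-2), $\Psi_\eps\ge\frac14c_0^2$ outside the closed ball of radius $R$. Inside it, $\Psi_\eps\ge-C\eps$. Since $|h|\le1$ with probability at least $\frac12$ for small $\eps$, we get \eqref{eq:Ulow}.

For $|x|\le K$ write
\[
\nabla V(x+h)=g+\bD h+r,\qquad\Delta V(x+h)=\Tr\bD+s .
\]
Then $|r|\le C_K|h|^2e^{|h|^2}$ and $|s|\le C_K|h|e^{|h|^2}$, by Taylor's theorem when $|h|\le1$ and by (H-3) when $|h|>1$. For small $\eps$ it follows that $\E|r|^2\le C_K\eps^2$ and $\E|s|\le C_K\sqrt\eps$. Also $\E|g+\bD h|^2=|g|^2+\eps\bD^2:\bQ$, so the Cauchy-Schwarz inequality gives
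\[
\Big|\E|\nabla V(x+h)|^2-|g|^2-\eps\bD^2:\bQ\Big|\le C_K\eps\big(|g|+\sqrt\eps\big).
\]
As $U(x)=\frac1{4\eps}\E|\nabla V(x+h)|^2-\frac12\Tr\bD-\frac12\E s$, this is \eqref{eq:Uexp}.
\end{proof}

\subsection{Proof of Main Results}

The restriction on $\gamma$ enters through the inequality
\begin{equation}\label{eq:young}
\eps^\gamma\|\bA\|_{\bH^1}^2-\lambda\eps\|\bA\|_{\bH^1}\ge-\lambda^2\eps^{2-\gamma},\qquad\lambda>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
By \eqref{eq:Q}, Lemma \ref{lem:avg} applies at each time $t$ with $x=m(t)$ and $h=z(t)$. By \eqref{eq:F2est} and \eqref{eq:young}, the last two terms of \eqref{eq:F} have sum at least $-C$. Hence \eqref{eq:Ulow} yields
\[
F_\eps(m,\bA)+C\ge\int_{\{|m|>R+1\}}\Big(\frac\eps4|m'|^2+\frac c\eps\Big)\ge\sqrt c\int_{\{|m|>R+1\}}|m'|\ge\sqrt c\,\big(\|m\|_\infty-R-1\big).
\]
The last step uses $|m(0)|\le R$, which holds because $x_-\in\EE$. This proves \eqref{eq:coercive}.

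Now let $\|m\|_\infty\le K$. Integrate \eqref{eq:Uexp} in time, replace $\bQ$ by $\bA^{-1}$ using \eqref{eq:Q}, and add \eqref{eq:F2est}. By \eqref{eq:J} the main terms sum to $E_\eps(m)+J(m,\bA)$. The errors have the form stated in \eqref{eq:exp}, because $\eps|\log\eps|\le\sqrt\eps$ and
\[
\int|\nabla V(m)|\le\big(4\eps E_\eps(m)\big)^{1/2}\le\sqrt\eps\,\big(1+E_\eps(m)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Liminf inequality.} Let $(m_\eps,\bA_\eps)\to(m,\bA)$ in $\XX_a$. We may pass to a subsequence realizing the lower limit and assume that $F_\eps(m_\eps,\bA_\eps)$ is bounded above. By \eqref{eq:coercive}, all $m_\eps$, and hence $m$, are bounded by some $K$. Then \eqref{eq:exp}, \eqref{eq:young} and \eqref{eq:lip} give
\[
F_\eps(m_\eps,\bA_\eps)\ge(1-C_K\sqrt\eps)\,E_\eps(m_\eps)+J(m,\bA_\eps)-o(1).
\]
The matrix inverse lies above its tangent:
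\[
\bA_\eps^{-1}-\bA^{-1}+\bA^{-1}(\bA_\eps-\bA)\bA^{-1}=(\bA_\eps^{-1}-\bA^{-1})\bA_\eps(\bA_\eps^{-1}-\bA^{-1})\ge0 .
\]
So, with $\bD=D^2V(m)$,
\[
J(m,\bA_\eps)\ge J(m,\bA)+\frac14\int\big(\bI_d-\bA^{-1}\bD^2\bA^{-1}\big):(\bA_\eps-\bA).
\]
The first factor in the integral is bounded and independent of $\eps$, so the integral tends to zero by weak convergence. Proposition \ref{prop:mm}(i) now gives $\liminf F_\eps(m_\eps,\bA_\eps)\ge E(m)+J(m,\bA)$.

\emph{Limsup inequality.} We may assume $E(m)<\infty$, so that $\|m\|_\infty\le R$. Fix $\eta>0$ and take $m_\eps$ from Proposition \ref{prop:mm}(ii). Choose $\widetilde\bA\in\bH^1_a$ with $\|\widetilde\bA-\bA\|_1\le\eta$, by extending $\bA$ as $a\bI_d$ outside $(0,1)$ and mollifying. Since $\widetilde\bA$ does not depend on $\eps$, the estimates \eqref{eq:exp} and \eqref{eq:lip} give
\[
\limsup_{\eps\to0}F_\eps(m_\eps,\widetilde\bA)\le E(m)+\eta+J(m,\widetilde\bA)\le F(m,\bA)+C\eta .
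\]
Letting $\eta$ tend to zero sufficiently slowly with $\eps$ produces a recovery sequence, which converges strongly in $\bL^1\times\bL^1$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:mm}}\label{app:mm}

Reversing and concatenating paths shows that $\Phi$ is symmetric and satisfies the triangle inequality. Following a segment at unit speed shows that $\Phi(p,q)\le C_K|p-q|$ for $|p|,|q|\le K$. Thus $\Phi$ is continuous. It follows that, for $p,q\in\EE$, the infimum of the action over paths on $\R$ with limits $p$ and $q$ is again $\Phi(p,q)$. Indeed, such a path has action at least $\Phi(u(-T),u(T))\to\Phi(p,q)$, and a path on $[0,T]$ can be extended by constants at no cost.

There is also $\delta>0$ such that $\Phi(p,q)\ge\delta$ for distinct $p,q\in\EE$. To see this, take $\rho>0$ with $2\rho$ smaller than the distance between any two critical points. A path from $p$ to $q$ crosses the shell $\rho\le|x-p|\le2\rho$, on which $|\nabla V|$ has a positive minimum, and its action is at least $\frac12\int_0^T|u'|\,|\nabla V(u)|$.

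(i) Pass to a subsequence along which $m_\eps\to m$ a.e.\ and $E_\eps(m_\eps)$ tends to the lower limit $\ell$, which we may assume finite. Since $\int|\nabla V(m_\eps)|^2\to0$, the set $\mathcal T$ of times $t\in(0,1)$ with $m_\eps(t)\to m(t)\in\EE$ has full measure. Take $t_1<\dots<t_n$ in $\mathcal T$, and put $t_0=0$, $t_{n+1}=1$, $m(0)=x_-$ and $m(1)=x_+$. Rescaling time by $\eps^{-1}$ on each interval $[t_i,t_{i+1}]$, we find
\[
\ell\ge\lim_{\eps\to0}\sum_{i=0}^n\Phi\big(m_\eps(t_i),m_\eps(t_{i+1})\big)=\sum_{i=0}^n\Phi\big(m(t_i),m(t_{i+1})\big).
\]
So $m$ changes value at most $\ell/\delta$ times along $\mathcal T$, and is therefore a step function up to a null set. Choosing one $t_i$ in each step gives $\ell\ge E(m)$.

(ii) Let $m=p_i$ on $(\tau_{i-1},\tau_i)$, where $0=\tau_0<\dots<\tau_n=1$. For $0\le i\le n$ choose a path $u_i$ on $[0,T_i]$ from $p_i$ to $p_{i+1}$, in such a way that the actions sum to at most $E(m)+\eta$. For $\eps$ small enough there are disjoint intervals $[s_i,s_i+\eps T_i]\subset[0,1]$ containing the points $\tau_i$. Put $m_\eps(t)=u_i((t-s_i)/\eps)$ on these intervals and $m_\eps=m$ elsewhere. Then $m_\eps\in\bH^1_\pm$ is uniformly bounded and tends to $m$ in $\bL^1$. The constant pieces cost nothing, so $E_\eps(m_\eps)\le E(m)+\eta$. \qed

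\section{The Growth Condition}\label{app:growth}

This appendix serves only to compare hypotheses. In \cite{LSW} the potential is $C^5$, and condition (A-4) reads
\[
\limsup_{\eps\to0}\max\big(|\Psi_\eps(x)|,\,|\partial_i\partial_j\partial_k\Psi_\eps(x)|\big)\le C_1e^{C_2|x|^\alpha}\qquad\text{for all }x,i,j,k,
\]
with $\alpha<2$. If the bound is understood to hold uniformly for small $\eps$, then (H-3) follows at once by taking two values of $\eps$.

If the upper limit is taken at each fixed $x$, the condition controls only $f=\frac12|\nabla V|^2$ and $D^3f$. Together with (H-2) it still implies (H-3), by the Riccati comparison familiar from Riemannian geometry. We may assume $\alpha\ge1$. Integrating $D^3f$ along rays shows that
\[
L(x):=1+\sup_{|x'-x|\le1}\big(|\nabla V(x')|+|\Delta f(x')|^{1/2}\big)\le Ce^{C|x|^\alpha}.
\]
Since (H-2) bounds $\Delta V$ from above, it is enough to show that $\Delta V(x)\ge-2dL$, where $L=L(x)$. The solution of $X'=\nabla V(X)$ with $X(0)=x$ stays within distance $1$ of $x$ for $0\le t\le1/L$. On this interval $w=\Delta V(X)$ satisfies
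\[
w'=\Delta f(X)-|D^2V(X)|^2\le L^2-w^2/d .
\]
If $w(0)<-2dL$, then $w$ decreases and $w'\le-w^2/(2d)$. This forces $w$ to blow up by the time $2d/|w(0)|<1/L$, which is impossible.

\begin{thebibliography}{99}

\bibitem{ACOS} C.~Archambeau, D.~Cornford, M.~Opper and J.~Shawe-Taylor, \emph{Gaussian process approximations of stochastic differential equations}, JMLR Workshop Conf. Proc., 1 (2007), pp.~1--16.

\bibitem{BK} M.~Barczy and P.~Kern, \emph{Representations of multidimensional linear process bridges}, arXiv:1011.0067.

\bibitem{Br} A.~Braides, \emph{$\Gamma$-Convergence for Beginners}, Oxford University Press, 2002.

\bibitem{CG} Y.~Chen and T.~Georgiou, \emph{Stochastic bridges of linear systems}, arXiv:1407.3421.

\bibitem{DB} D.~D\"urr and A.~Bach, \emph{The Onsager-Machlup function as Lagrangian for the most probable path of a diffusion process}, Comm. Math. Phys., 60 (1978), pp.~153--170.

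\bibitem{FT} I.~Fonseca and L.~Tartar, \emph{The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A, 111 (1989), pp.~89--102.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{LSW} Y.~Lu, A.~M. Stuart and H.~Weber, \emph{Gaussian approximations for transition paths in Brownian dynamics}, SIAM J. Math. Anal., 49 (2017), pp.~3005--3047. Numbering refers to arXiv:1604.06594.

\bibitem{MM} L.~Modica and S.~Mortola, \emph{Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B, 14 (1977), pp.~285--299.

\bibitem{PSSW} F.~J. Pinski, G.~Simpson, A.~M. Stuart and H.~Weber, \emph{Kullback-Leibler approximation for probability measures on infinite dimensional spaces}, SIAM J. Math. Anal., 47 (2015), pp.~4091--4122.

\bibitem{PST} F.~J. Pinski, A.~M. Stuart and F.~Theil, \emph{$\Gamma$-limit for transition paths of maximal probability}, J. Stat. Phys., 146 (2012), pp.~955--974.

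\bibitem{SS} D.~Sanz-Alonso and A.~M. Stuart, \emph{Gaussian approximations of small noise diffusions in Kullback-Leibler divergence}, arXiv:1605.05878.

\end{thebibliography}

\end{document}
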